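\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{An elementary characterization of the $F$-concavities\\ preserved by the Dirichlet heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Salani, and Takatsu identified hot-concavity and log-concavity as the strongest and the weakest $F$-concavity preserved by the Dirichlet heat flow in a convex domain. We give a short and elementary proof of their theorem, and we remove its regularity assumption. In more detail:
\begin{itemize}
\item[(1)] preservation follows from the second derivative test for one continuous function on a compact set;
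\item[(2)] the disruption of quasi-concavity follows because the exponential function is a limit of rescaled Gaussian tails;
\item[(3)] if $F$-concavity is preserved, then $F$ is automatically of class $C^2$.
\end{itemize}
No viscosity solutions and no earlier results on the preservation of concavity are used.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix a nonempty convex domain $\Omega\subset\R^n$, where $n\ge1$, and an interval $I=[0,a)$, where $a\in(0,\infty]$. For a nonnegative $\phi\in L^\infty(\Omega)$ we write $e^{t\Delta_\Omega}\phi$ for the bounded solution of
\begin{equation}\tag{H}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u & \mbox{in }\ \Omega\times(0,\infty),\\[2pt]
u=0 & \mbox{on }\ \partial\Omega\times(0,\infty),\\[2pt]
u(\cdot,0)=\phi & \mbox{in }\ \Omega.
\end{array}
\right.
\end{equation}
This evolution is the Dirichlet heat flow (DHF). It preserves log-concavity, by the work of Brascamp and Lieb \cite{BL} (see also \cite{Kor}). It preserves quasi-concavity, that is, the convexity of all superlevel sets, only when $n=1$ (see \cite{An,IS}). It also preserves some properties stronger than log-concavity (see \cite{IST1,IST2}). The following notions from \cite{IST} allow one to compare such results.

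\begin{definition}\label{def}
\begin{itemize}
\item[{\rm (i)}] A strictly increasing function $F:I\to[-\infty,\infty)$ is {\em admissible} if it is continuous in $(0,a)$ and $F(0)=-\infty$. Its inverse on the open interval $J_F:=F((0,a))$ is denoted by $f_F$.
\item[{\rm (ii)}] A function $\phi:\Omega\to I$ is {\em $F$-concave}, written $\phi\in\C_\Omega[F]$, if $F(\phi):\Omega\to[-\infty,\infty)$ is concave. If $\C_\Omega[F_2]\subset\C_\Omega[F_1]$, then $F_2$-concavity is {\em stronger} than $F_1$-concavity, and $F_1$-concavity is {\em weaker} than $F_2$-concavity.
\item[{\rm (iii)}] A property is {\em preserved by DHF in $\Omega$} if it passes from every bounded nonnegative $\phi$ to $e^{t\Delta_\Omega}\phi$ for all $t>0$.
\item[{\rm (iv)}] Put
\[
h(z):=(4\pi)^{-\frac12}\int_{-\infty}^ze^{-\frac{w^2}{4}}\,dw .
\]
Let $H_a$ be the admissible function whose inverse on $\R$ is $ah(z)$ if $a<\infty$ and $e^z$ if $a=\infty$. {\em Hot-concavity} means $H_a$-concavity, and {\em log-concavity} means $F$-concavity for $F=\log|_I$.
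\end{itemize}
\end{definition}

Ishige, Salani, and Takatsu asked for the strongest and the weakest preserved $F$-concavity, and whether $F$-concave data at least stay quasi-concave. Their answers form the main theorem of \cite{IST} (Theorem~1.5 there; we use the numbering of the arXiv version).

\begin{theorem}\label{main}
Let $F$ be admissible on $I$.
\begin{itemize}
\item[{\rm ({\bf A1})}] $H_a$-concavity is preserved by DHF in $\Omega$. If $F$-concavity is preserved by DHF in $\Omega$, then it is weaker than $H_a$-concavity.
\item[{\rm ({\bf A2})}] Log-concavity is preserved by DHF in $\Omega$. If $F$-concavity is preserved by DHF in $\Omega$, and either $n\ge2$ or $F\in C^2((0,a))$, then it is stronger than log-concavity. If $n=1$, then quasi-concavity is also preserved.
\item[{\rm ({\bf A3})}] Let $n\ge2$. Unless $F$-concavity is stronger than log-concavity, there are a bounded $\phi\in\C_\Omega[F]$ and $t>0$ for which $e^{t\Delta_\Omega}\phi$ is not quasi-concave. One can take $\phi$ continuous on $\overline\Omega$ and zero on $\partial\Omega$.
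\end{itemize}
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{main} using only calculus and three textbook properties of the Dirichlet heat kernel. The one earlier proof that we know of is the original one. Ours is simpler in the following places.
\begin{itemize}
\item {\em Disruption.} In \cite[Proposition~3.2]{IST} a level curve of a product solution is parametrized by the implicit function theorem, and the sign of its curvature is found by an asymptotic computation. We take a pointwise limit of the solution instead. The limit is essentially $e^sf_F(z)$, and one of its superlevel sets is the epigraph of $-\log f_F$. Nothing has to be differentiated.
\item {\em Preservation.} In \cite[Section~4.1]{IST} a theorem of \cite{INS} shows that envelopes of the solution are viscosity subsolutions, and a viscosity comparison principle is then applied. We look at a maximum point of the concavity defect, measured in the scale of $u$ rather than that of $F(u)$. This defect is continuous up to the boundary and nonpositive there, so $\partial\Omega$ need not be smooth. A similar argument treats quasi-concavity for $n=1$, which \cite{IST} quotes from \cite{An,IS}.
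\item {\em Approximation.} In \cite[Section~3.2]{IST} the data are regularized by means of the Brascamp--Lieb theorem, and the passage from $\Omega$ to $\R^n$ rests on parabolic estimates and compactness. Here an explicit cutoff and monotone convergence suffice.
\end{itemize}
The tools of \cite{IST} also cover variable coefficients and nonlinear equations, which we do not consider.

A short supplement, not needed for Theorem~\ref{main}, gives our second result.

\begin{theorem}\label{char}
Let $F$ be admissible on $I$. Then $F$-concavity is preserved by DHF in $\Omega$ exactly when
\begin{equation}\tag{C}\label{C}
F\in C^2((0,a)),\quad F'>0,\quad \lim_{r\to+0}F(r)=-\infty,\quad\mbox{and}\quad \frac{f_F''}{f_F'}\ \mbox{is concave in }J_F.
\end{equation}
In particular, {\rm ({\bf A2})} holds for $n=1$ with no regularity assumption on $F$.
\end{theorem}
For $F$ assumed to be $C^2$, this is \cite[Theorem~1.6]{IST}. That assumption is still made in the recent paper \cite[Section~5]{IPS}, and its removal appears to be new.

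Several of our ingredients are known. From \cite{IST} we take the step datum, the product datum (slightly modified), the idea of blowing up $\Omega$, and the limit \eqref{tail} below, which serves there to approximate log-concave functions by hot-concave ones. We also follow \cite{IST} and Kolesnikov \cite{Kol} in deriving a necessary condition by differentiation at $t=0$. The maximum principle for a concavity defect goes back to Korevaar \cite{Kor}. Borell \cite{Bo} used such a principle for the heat equation to prove Ehrhard's inequality \cite{Eh}, which implies the preservation of hot-concavity in $\R^n$. See \cite{IV,Iv} for extensions to general functions of two solutions, and \cite[Proposition~3.1]{IPS} for a viscosity version of the computation in our Proposition~\ref{suff}. Finally, the epigraph argument in Section~\ref{sec:dis} is the simplest instance of the principle of Debreu and Koopmans \cite{DK} that quasi-convexity of a sum in separate variables forces convexity of all summands but one.

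Section~\ref{sec:pre} contains the preliminaries. Section~\ref{sec:dis} deals with the disruption of quasi-concavity, and Section~\ref{sec:pres} with sufficient and with necessary conditions for preservation. These are combined in Section~\ref{sec:main} to give Theorem~\ref{main}. Theorem~\ref{char} is proved in Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:pre}
After a translation we assume that $0\in\Omega$. We write $B_j:=\{x\in\R^n\,|\,|x|<j\}$, and we extend initial data by zero outside $\Omega$.

Recall that $(e^{t\Delta_\Omega}\phi)(x)=\int_\Omega G_\Omega(x,y,t)\phi(y)\,dy$ is smooth in $\Omega\times(0,\infty)$, where $G_\Omega$ is the Dirichlet heat kernel and $G_{\R^n}$ is the Gauss kernel. We use the following standard facts (see e.g.\ \cite[Chapter~2]{CZ} and \cite[Chapter~3]{Fr}).
\begin{itemize}
\item[(G1)] $G_\Omega>0$ and $\int_\Omega G_\Omega(x,y,t)\,dy\le1$. Thus $e^{t\Delta_\Omega}\phi$ takes values in $I$ if $\phi$ does.
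\item[(G2)] If domains $\Omega_j$ increase to $\Omega$, then $G_{\Omega_j}$ increases to $G_\Omega$.
\item[(G3)] If $\Omega$ is bounded and convex, and $\phi\in C(\overline\Omega)$ vanishes on $\partial\Omega$, then the solution of (H) is continuous on $\overline\Omega\times[0,\infty)$.
\end{itemize}
By (G2) and monotone convergence, for bounded $\phi$ we have
\begin{equation}\label{mono}
e^{t\Delta_{\Omega_j}}\phi_j\to e^{t\Delta_\Omega}\phi\ \mbox{ pointwise in }\Omega
\qquad\mbox{if}\quad\Omega_j\uparrow\Omega\ \mbox{ and }\ 0\le\phi_j\uparrow\phi\ \mbox{ a.e.}
\end{equation}

The function $h$ satisfies $(e^{t\Delta_\R}{\bf 1}_{[0,\infty)})(z)=h(z/\sqrt t)$ and $h''(z)=-zh'(z)/2$. Put $b_k:=\sqrt\pi\,k\,e^{k^2/4}$. The substitution $w=2\sigma/k-k$ gives, for every $s\in\R$,
\begin{equation}\label{tail}
b_k\,h\Bigl(\frac{2s}{k}-k\Bigr)=\int_{-\infty}^se^{\sigma-\sigma^2/k^2}\,d\sigma\ \longrightarrow\ e^s\qquad\mbox{as }k\to\infty.
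\end{equation}

From now on $F$ is admissible, $J:=J_F$, and $f:=f_F$. We set $f:=0$ on $[-\infty,\inf J]$, so that $f$ is continuous and nondecreasing on $[-\infty,\sup J)$. Since $\phi$ is $F$-concave exactly when $\{\phi>0\}$ is convex and $F(\phi)$ is concave there, the following properties are immediate.
\begin{itemize}
\item[(F1)] If $\psi$ is concave with values in $[-\infty,\sup J)$, then $f(\psi)$ is $F$-concave.
\item[(F2)] If the increasing function $F_1\circ f_{F_2}$ is concave in $J_{F_2}$, then $\C_\Omega[F_2]\subset\C_\Omega[F_1]$.
\item[(F3)] Quasi-concavity passes to pointwise limits. So does $F$-concavity, if the limit takes values in $I$.
\end{itemize}
For $c\in J$ and $z\in\R$ we put
\begin{equation}\label{test}
\varphi_c(z):=f(\min\{z,c\}),\qquad U_c(z,t):=(e^{t\Delta_\R}\varphi_c)(z)=\int_\R\varphi_c(z+\sqrt t\,y)\,h'(y)\,dy.
\end{equation}
The function $\varphi_c$ is bounded, continuous, and $F$-concave. Moreover, $0<U_c\le f(c)$ and $U_c(z,t)\to\varphi_c(z)$ as $t\to+0$.

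We need two lemmas to go with \eqref{mono}.

\begin{lemma}\label{cut}
Let $\phi\in\C_\Omega[F]$. There are continuous functions $\phi_j\in\C_{\R^n}[F]$, vanishing outside $\Omega\cap B_j$, such that $\phi_j\uparrow\phi$ a.e.
\end{lemma}
{\bf Proof.}
Let $D$ be the interior of the convex set $\{\phi>0\}$. The distance $d_j$ to the complement of $D\cap B_j$ is concave in $D\cap B_j$. By (F1),
\[
\phi_j:=f\bigl(\min\{F(\phi),\log(jd_j)\}\bigr)
\]
is $F$-concave in $\R^n$, and it vanishes outside $D\cap B_j$. It is continuous, because the finite concave function $F(\phi)$ is continuous in $D$ and $\log(jd_j)\to-\infty$ at $\partial(D\cap B_j)$. Finally, $\phi_j\uparrow\phi{\bf 1}_D$, and the boundary of a convex set has measure zero. $\Box$

\begin{lemma}\label{blow}
Suppose that $e^{t\Delta_\Omega}\phi$ is $F$-concave {\rm(}resp.\ quasi-concave{\rm)} for all bounded $\phi\in\C_\Omega[F]$ and $t>0$. Then the same holds with $\R^n$ in place of $\Omega$.
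\end{lemma}
{\bf Proof.}
Let $\phi\in\C_{\R^n}[F]$ be bounded. By hypothesis, the function
\[
(e^{t\Delta_{j\Omega}}\phi)(x)=\bigl(e^{j^{-2}t\Delta_\Omega}[\phi(j\,\cdot)]\bigr)(x/j)
\]
is $F$-concave (resp.\ quasi-concave) in $j\Omega$. Since $j\Omega\uparrow\R^n$, the claim follows from \eqref{mono} and (F3). $\Box$

\section{Disruption of quasi-concavity}\label{sec:dis}
We state the disruption result in contrapositive form.

\begin{proposition}\label{dis}
Let $n\ge2$. If $e^{t\Delta_\Omega}\phi$ is quasi-concave for all bounded $\phi\in\C_\Omega[F]$ and $t>0$, then $\log f$ is concave in $J$.
\end{proposition}
{\bf Proof.}
By Lemma~\ref{blow} we may take $\Omega=\R^n$. Let $c\in J$. The datum ${\bf 1}_{[0,\infty)}(x_1)\varphi_c(x_2)$ is bounded and $F$-concave, so the corresponding solution $h(x_1/\sqrt t)\,U_c(x_2,t)$ is quasi-concave in $x$. Affine substitutions and multiplication by positive constants respect quasi-concavity. Hence
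\[
b_k\,h\Bigl(\frac{2s}{k}-k\Bigr)U_c(z,t)
\]
is quasi-concave in $(s,z)\in\R^2$. Let $k\to\infty$ and $t\to+0$. By \eqref{tail} and (F3), the function $e^s\varphi_c(z)$ is quasi-concave. In particular, the set
\[
\{(s,z)\,|\,e^s\varphi_c(z)\ge1\}=\{(s,z)\,|\,s\ge-\log\varphi_c(z)\}
\]
is convex, which means that $\log\varphi_c$ is concave. Since $\varphi_c=f$ on $(-\infty,c]$ and $c\in J$ is arbitrary, $\log f$ is concave in $J$. $\Box$

\section{Preservation of $F$-concavity}\label{sec:pres}
\subsection{Sufficient conditions}

\begin{proposition}\label{suff}
If $F$ satisfies \eqref{C}, then $F$-concavity is preserved by DHF in $\Omega$.
\end{proposition}
{\bf Proof.}
By Lemma~\ref{cut}, (F3), and \eqref{mono} with $\Omega_j=\Omega\cap B_j$, we may assume that $\Omega$ is bounded and that $\phi\in\C_{\R^n}[F]$ is continuous and vanishes outside $\Omega$. Put $u:=e^{t\Delta_\Omega}\phi$, $v:=F(u)$, and $g:=f''/f'$. For any $C^2$ function $w$ with values in $J$,
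\begin{equation}\label{chain}
(\partial_t-\Delta)f(w)=f'(w)\bigl[(\partial_t-\Delta)w-g(w)|\nabla w|^2\bigr].
\end{equation}
In particular, $(\partial_t-\Delta)v=g(v)|\nabla v|^2$ wherever $u>0$ and $t>0$.

Fix $\lambda\in(0,1)$ and $\varepsilon,T>0$. It suffices to show that
\[
Z(x,y,t):=f\bigl((1-\lambda)v(x,t)+\lambda v(y,t)\bigr)-u\bigl((1-\lambda)x+\lambda y,t\bigr)-\varepsilon t
\]
is nonpositive on $\overline\Omega\times\overline\Omega\times[0,T]$. By (G3) and $\lim_{r\to+0}F(r)=-\infty$, the function $Z$ is continuous on this compact set. Suppose that it has a positive maximum at $(x,y,\tau)$. Then $\tau>0$, because $\phi$ is $F$-concave. Also $u(x,\tau)>0$ and $u(y,\tau)>0$, because $f(-\infty)=0$. Hence $x$, $y$, and $m:=(1-\lambda)x+\lambda y$ lie in $\Omega$. For $(\xi,t)$ near $(0,\tau)$ put
\[
w(\xi,t):=(1-\lambda)v(x+\xi,t)+\lambda v(y+\xi,t).
\]
The conditions $\nabla_xZ=\nabla_yZ=0$ give
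\[
\nabla v(x,\tau)=\nabla v(y,\tau)=\frac{\nabla u(m,\tau)}{f'(w(0,\tau))}=:p,
\]
and so $\nabla w(0,\tau)=p$. The function
\[
W(\xi,t):=Z(x+\xi,y+\xi,t)=f(w(\xi,t))-u(m+\xi,t)-\varepsilon t
\]
satisfies $\partial_tW\ge0$ and $\Delta W\le0$ at $(0,\tau)$. At that point, \eqref{chain} and the concavity of $g$ yield
\[
0\le(\partial_t-\Delta)W
=f'(w)\bigl[(1-\lambda)g(v(x,\tau))+\lambda g(v(y,\tau))-g(w)\bigr]|p|^2-\varepsilon\le-\varepsilon,
\]
a contradiction. $\Box$

\begin{proposition}\label{quasi}
If $n=1$, then quasi-concavity is preserved by DHF in $\Omega$.
\end{proposition}
{\bf Proof.}
Let $\phi\ge0$ be bounded and quasi-concave. The functions
\[
\phi_j(x):=\inf_{y\in\R}\bigl\{(\phi{\bf 1}_{\Omega\cap B_j})(x+y)+j|y|\bigr\}
\]
are Lipschitz and vanish outside $\Omega\cap B_j$. They are quasi-concave, being infima of quasi-concave functions. They increase to $\phi$ at its points of continuity, hence a.e., since $\phi$ is piecewise monotone. By \eqref{mono} and (F3) we may therefore assume that we are in the situation of (G3).

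Put $u:=e^{t\Delta_\Omega}\phi$ and fix $\varepsilon,T>0$. It suffices to show that
\[
Z:=\min\{u(x,t),u(y,t)\}-u(z,t)-\varepsilon t\le0
\]
for $x\le z\le y$ in $\overline\Omega$ and $t\in[0,T]$. Otherwise, consider a point where $Z$ attains its positive maximum. We may choose it so that $x$ maximizes $u(\cdot,t)$ on $\overline\Omega\cap(-\infty,z]$ and $y$ maximizes $u(\cdot,t)$ on $\overline\Omega\cap[z,\infty)$, since this choice does not decrease $Z$. As $Z>0$, we have $t>0$, $x,y\in\Omega$, and $x<z<y$. Thus $u(\cdot,t)$ has local maxima at $x$ and $y$ and a local minimum at $z$. The heat equation gives
\[
\partial_tu(x,t)\le0,\qquad\partial_tu(y,t)\le0,\qquad\partial_tu(z,t)\ge0.
\]
So $Z$ is the minimum of two functions whose time derivatives at this point are at most $-\varepsilon$. Hence $Z$ is larger at a slightly earlier time, a contradiction. $\Box$

\subsection{Necessary conditions}
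If $F$-concavity is preserved by DHF in $\Omega$, then it is preserved in $\R^n$ by Lemma~\ref{blow}. Taking data that depend only on $x_1$, we see that it is preserved in $\R$. We apply this first to a step and then to $\varphi_c$.

\begin{proposition}\label{hot}
If $F$-concavity is preserved by DHF in $\Omega$, then $F\circ f_{H_a}$ is concave in $\R$.
\end{proposition}
{\bf Proof.}
For $b\in(0,a)$ the datum $b{\bf 1}_{[0,\infty)}$ is $F$-concave, so $F(bh)$ is concave in $\R$. If $a<\infty$, let $b\to a$. If $a=\infty$, then by \eqref{tail} the concave functions $F(b_kh(2s/k-k))$ converge to $F(e^s)$. $\Box$
\medskip

A strictly increasing concave function on $\R$ has positive one-sided derivatives and tends to $-\infty$ at $-\infty$. In particular, Proposition~\ref{hot} gives $\lim_{r\to+0}F(r)=-\infty$, that is, $\inf J=-\infty$.

\begin{proposition}\label{nec}
If $F$-concavity is preserved by DHF in $\Omega$ and $F\in C^2((0,a))$, then \eqref{C} holds and $\log f$ is concave in $J$.
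\end{proposition}
{\bf Proof.}
By the preceding remark, $\inf J=-\infty$ and $F'>0$. Thus $f\in C^2(J)$ and $f'>0$. Fix $c\in J$. For each $t>0$ the function
\begin{equation}\label{gt}
g_t(z):=\frac{F(U_c(z,t))-z}{t}
\end{equation}
is concave in $\R$. For $z<c$ we can write
\begin{equation}\label{taylor}
\varphi_c(z+y)=f(z)+f'(z)y+\tfrac12f''(z)y^2+y^2\rho(y),
\end{equation}
where $\rho$ is bounded on $\R$ and $\rho(y)\to0$ as $y\to0$. The probability density $h'$ has mean $0$ and variance $2$, so \eqref{test} and dominated convergence give $U_c(z,t)=f(z)+tf''(z)+o(t)$. Therefore
\begin{equation}\label{limit}
\lim_{t\to+0}g_t(z)=\frac{f''(z)}{f'(z)}.
\end{equation}
Since $c$ is arbitrary, $g:=f''/f'$ is concave in $J$, and \eqref{C} holds.

Next, $g$ is nonincreasing. If not, its concavity would force $g<0$ near $-\infty$. Then $f$ would be concave, strictly increasing, and positive on a left half-line, which is impossible. Hence, for $s<z$ in $J$,
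\[
f'(z)\ge f'(z)-f'(s)=\int_s^zg(\sigma)f'(\sigma)\,d\sigma\ge g(z)\bigl(f(z)-f(s)\bigr).
\]
Letting $s\to-\infty$ gives $f'\ge gf$, that is, $(f')^2\ge ff''$. Thus $\log f$ is concave. $\Box$

\section{Proof of the main theorem}\label{sec:main}
{\bf Proof of Theorem~\ref{main}.}
The quotient $f''/f'$ equals $-z/2$ for $f=ah$ and equals $1$ for $f(z)=e^z$. Hence $H_a$ and $\log|_I$ satisfy \eqref{C}, and Proposition~\ref{suff} shows that hot-concavity and log-concavity are preserved. Proposition~\ref{hot} and (F2) complete the proof of ({\bf A1}).

Suppose that $F$-concavity is preserved. If $n\ge2$, then $\log f$ is concave by Proposition~\ref{dis}, because $F$-concave functions are quasi-concave. If $F\in C^2((0,a))$, then $\log f$ is concave by Proposition~\ref{nec}. In both cases (F2) shows that $F$-concavity is stronger than log-concavity. Together with Proposition~\ref{quasi}, this proves ({\bf A2}).

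Finally, let $n\ge2$ and suppose that $F$-concavity is not stronger than log-concavity. By (F2), $\log f$ is not concave in $J$. Proposition~\ref{dis} then provides a bounded $\phi\in\C_\Omega[F]$ and $t>0$ such that $e^{t\Delta_\Omega}\phi$ is not quasi-concave. By (F3) and \eqref{mono} with $\Omega_j=\Omega$, one of the continuous functions $\phi_j$ of Lemma~\ref{cut} has the same property. This proves ({\bf A3}). $\Box$

\section{Further study: regularity of $F$}\label{sec:reg}
To prove Theorem~\ref{char} we repeat the first half of the proof of Proposition~\ref{nec} at almost every point. We use two classical facts about concave (or convex) functions on an open interval.
\begin{itemize}
\item[(a)] A finite concave function is locally Lipschitz and has a second order Taylor expansion at almost every point. The latter follows from Lebesgue's theorem on monotone functions, applied to the right derivative.
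\item[(b)] If a sequence of finite concave functions has a finite limit on a dense set, then it converges locally uniformly to a finite concave function (see \cite[Theorem~10.8]{Ro}).
\end{itemize}

\begin{proposition}\label{reg}
If $F$-concavity is preserved by DHF in $\Omega$, then $F\in C^2((0,a))$.
\end{proposition}
{\bf Proof.}
By Proposition~\ref{hot}, $\inf J=-\infty$ and the inverse $\psi:J\to\R$ of $F\circ f_{H_a}$ is convex and strictly increasing. Since $f=f_{H_a}\circ\psi$, the function $f$ has positive one-sided derivatives in $J$. By (a), it is locally Lipschitz and has a second order Taylor expansion almost everywhere.

Fix $c\in J$ and define $g_t$ by \eqref{gt}. The derivation of \eqref{limit} uses only the expansion \eqref{taylor} and the inequality $f'(z)>0$ at the point $z$ itself. Thus $g_t(z)$ has a finite limit for almost every $z<c$. From now on let $t\to+0$ along a sequence. By (b), $g_t$ converges locally uniformly in $(-\infty,c)$ to a continuous function $g$. Consequently
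\[
\frac{U_c(z,t)-f(z)}{t}=\frac{f(z+tg_t(z))-f(z)}{t}\ \longrightarrow\ g(z)f'(z)
\]
almost everywhere and locally boundedly in $(-\infty,c)$. On the other hand, for $\eta\in C_c^\infty((-\infty,c))$ the heat equation gives
\[
\int\frac{U_c(z,t)-f(z)}{t}\,\eta(z)\,dz=\frac1t\int_0^t\!\!\int U_c(z,s)\,\eta''(z)\,dz\,ds\ \longrightarrow\ \int f\eta''\,dz.
\]
Hence $f''=gf'$ in $(-\infty,c)$ in the sense of distributions. The right-hand side is locally bounded, so $f$ is $C^1$ there. The right-hand side is then continuous, so $f$ is $C^2$ there. Since $c\in J$ is arbitrary and $f'>0$, we conclude that $F\in C^2((0,a))$. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{char}.}
Condition \eqref{C} is sufficient by Proposition~\ref{suff} and necessary by Propositions~\ref{reg} and~\ref{nec}. The last assertion follows from Proposition~\ref{reg} and ({\bf A2}). $\Box$

\begin{thebibliography}{99}
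\bibitem{An} S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. {\bf 390} (1988), 79--96.

\bibitem{Bo} C.~Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci. Paris {\bf 337} (2003), 663--666.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. {\bf 22} (1976), 366--389.

\bibitem{CZ} K.~L.~Chung and Z.~Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, Berlin, 1995.

\bibitem{DK} G.~Debreu and T.~C.~Koopmans, \emph{Additively decomposed quasiconvex functions}, Math. Programming {\bf 24} (1982), 1--38.

\bibitem{Eh} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. {\bf 53} (1983), 281--301.

\bibitem{Fr} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, Englewood Cliffs, 1964.

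\bibitem{INS} K.~Ishige, K.~Nakagawa, and P.~Salani, \emph{Spatial concavity of solutions to parabolic systems}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 20} (2020), 291--313.

\bibitem{IPS} K.~Ishige, T.~Petitt, and P.~Salani, \emph{Preservation of $F$-convexity under the heat flow}, preprint (2026), arXiv:2603.10920.

\bibitem{IS} K.~Ishige and P.~Salani, \emph{Is quasi-concavity preserved by heat flow?}, Arch. Math. (Basel) {\bf 90} (2008), 450--460.

\bibitem{IST1} K.~Ishige, P.~Salani, and A.~Takatsu, \emph{To logconcavity and beyond}, Commun. Contemp. Math. {\bf 22} (2020), 1950009.

\bibitem{IST2} K.~Ishige, P.~Salani, and A.~Takatsu, \emph{New characterizations of log-concavity via Dirichlet heat flow}, Ann. Mat. Pura Appl. (4) {\bf 201} (2022); arXiv:2004.13381.

\bibitem{IST} K.~Ishige, P.~Salani, and A.~Takatsu, \emph{Characterization of $F$-concavity preserved by the Dirichlet heat flow}, Trans. Amer. Math. Soc. {\bf 377} (2024); arXiv:2207.13449.

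\bibitem{Iv} P.~Ivanisvili, \emph{A boundary value problem and the Ehrhard inequality}, Studia Math. {\bf 246} (2019); arXiv:1605.04840.

\bibitem{IV} P.~Ivanisvili and A.~Volberg, \emph{Bellman partial differential equation and the hill property for classical isoperimetric problems}, preprint (2015), arXiv:1506.03409.

\bibitem{Kol} A.~V.~Kolesnikov, \emph{On diffusion semigroups preserving the log-concavity}, J. Funct. Anal. {\bf 186} (2001), 196--205.

\bibitem{Kor} N.~J.~Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. {\bf 32} (1983), 603--614.

\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.
\end{thebibliography}

\end{document}
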